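# Nonexistence of entire minimizers for attractive N-body problems, beyond subharmonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assouline and Maderna–type nonexistence results concern action minimizers defined for all time. Assouline and Mazzucchelli proved that the $N$-body problem in $\mathbb R^d$, $d\ge3$, has no entire free-time minimizer for a class of singular subharmonic pair potentials. We extend this to every $d\ge2$ and to fixed-time minimizers. We replace subharmonicity by a weaker condition imposed only at infinity, and we remove their growth and singularity assumptions. The result covers all inverse powers, with exponents that may depend on the pair, and all attractive potentials with non-oscillating tails. At positive energy, monotonicity and logarithmic decay suffice.

## 1. Introduction

Let $N\ge2$, $d\ge2$ and $m_1,\dots,m_N>0$. For $x\in(\mathbb R^d)^N$ write $\|x\|^2=\sum m_i|x_i|^2$ and $x_{ij}=x_i-x_j$. Put
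$$U(x)=\sum_{i<j}f_{ij}(|x_{ij}|),\qquad F(r)=\sum_{i<j}f_{ij}(r),\qquad A(\gamma)=\int\Big(\tfrac12\|\dot\gamma\|^2+U(\gamma)\Big)dt .$$
Throughout, the interactions are **attractive**: each $f_{ij}:(0,\infty)\to(0,\infty)$ is continuous, nonincreasing, and tends to $0$ at infinity. We set $f_{ij}(0)=f_{ij}(0+)\in(0,\infty]$.

An **entire minimizer** is a locally absolutely continuous curve $\gamma:\mathbb R\to(\mathbb R^d)^N$ whose action on each compact interval is finite, and minimal among curves on the same interval with the same endpoints. Collisions are allowed. Adding a constant to $U$ does not change this notion.

An *entire free-time minimizer* for $U+h$ must also minimize against curves of any other duration. It is in particular an entire minimizer.

### Previous results

Minimizers on half-lines are plentiful [MV, BPT, W]. On the whole line, the best results I know are the following.

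* Da Luz and Maderna [DM] proved that the Newtonian problem has no entire free-time minimizer for $d\ge2$ and $h=0$. Their proof uses homogeneity.
* Assouline and Mazzucchelli [AM, Theorem 1] proved the same for $d\ge3$ and smooth positive $f=f_{ij}$ satisfying three conditions:
  1. $r^{d-1}f'(r)$ is nonincreasing on all of $(0,\infty)$, so that the potential $-U$ is subharmonic;
  2. $C^{-1}(1+r)^{-a}\le f(r)\le C(1+r^{-a})$ for some $a\in(0,2)$;
  3. $f(r)/\log(1/r)\to\infty$ as $r\to0$.

  This class is stable under adding positive constants, so their theorem also covers $h>0$ when $d\ge3$.

### New results

The *decay exponent* of a pair is
$$\alpha_{ij}=\sup\{\alpha\ge0: f_{ij}(r)=O(r^{-\alpha})\text{ as }r\to\infty\}\in[0,\infty].$$
For $q>0$, call $g$ **$q$-concave** on $[r_0,\infty)$ if $g(r)=\Phi(r^{-q})$ there, with $\Phi$ nonnegative, nondecreasing and concave. For a nonnegative nonincreasing $C^1$ function, this says that $r^{q+1}|g'(r)|$ is nondecreasing. The condition becomes weaker as $q$ grows. Condition 1 of [AM] is $(d-2)$-concavity on all of $(0,\infty)$.

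**Theorem 1.** *Let $d\ge2$. Suppose that each pair $i<j$ satisfies one of the following:*

* *(a) $\alpha_{ij}\ge2$;*
* *(b) $f_{ij}$ is $q$-concave near infinity for some $q<d-1+\alpha_{ij}/2$;*
* *(c) $\alpha_{ij}>0$, and $f_{ij}/g\to1$ at infinity for some $g$ that is $q$-concave near infinity with $q<d-1+\alpha_{ij}/2$.*

*Then there is no entire minimizer. In particular, there is no entire free-time minimizer at any energy.*

**Corollary 2.** *Let $d\ge2$. There is no entire minimizer if each $f=f_{ij}$ is of one of the following types, which may depend on the pair:*

1. *$f$ is $C^1$ and $r^p|f'(r)|$ is nondecreasing for large $r$, for some $p<d$;*
2. *$f$ is $C^2$ with $f'<0$ for large $r$, and $-rf''(r)/f'(r)$ has a finite or infinite limit;*
3. *$f$ is regularly varying at infinity with negative index;*
4. *$f(r)=O(r^{-2})$ at infinity.*

Type 1 with $p=d-1$ contains [AM, Theorem 1], after subtracting the constants $f_{ij}(\infty)$. (The functions in [AM] are strictly decreasing, so they stay positive.)

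Type 2 contains [DM]. It also contains the following cases.

* The planar Newtonian problem at positive energy.
* All potentials $\sum c_{ij}|x_{ij}|^{-\alpha_{ij}}$ with $c_{ij},\alpha_{ij}>0$, in every dimension $d\ge2$. The theorem of [AM] needs $\alpha_{ij}\le1$ if $d=3$, and $\alpha_{ij}<2$ if $d\ge4$.
* Every attractive potential whose tails are given by finite formulas in powers, $\exp$ and $\log$, since such functions and their derivatives do not oscillate [H]. Examples are $e^{-r}/r$, $(1+r^2)^{-1/2}$ and $1/\log(2+r)$.

The second theorem needs no concavity. The action is the sum of the kinetic action of the centre of mass and the action of the centred curve. So centring an entire minimizer gives another one, and **we assume from now on that $\sum m_i\gamma_i\equiv0$.** By Lemma 5 below, the energy $h=\frac12\|\dot\gamma\|^2-U(\gamma)$ is constant almost everywhere.

**Theorem 3.** *Let $d\ge2$, let the $f_{ij}$ be arbitrary attractive interactions, and let $\gamma$ be a centred entire minimizer of energy $h$. Then $h\ge0$, and:*

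* *(i) if $F(r)=O((\log r)^{-\beta})$ for some $\beta>4$, then $h=0$;*
* *(ii) if $h=0$, then $F(r)\ge c\,r^{2\kappa-2}$ for large $r$, where $c>0$, and $\kappa>0$ depends only on $N$, $d$ and the masses.*

The restriction $d\ge2$ is necessary. For two Newtonian bodies on a line, the zero-energy curve in which the bodies pass through each other is an entire minimizer. Positivity cannot be dropped either: if all $f_{ij}$ vanish at large distances, a widely separated configuration at rest is an entire minimizer. I do not settle whether Theorem 1 holds for *every* attractive potential. By Corollary 2, a counterexample would need an oscillating long-range tail.

### Method

As in Marchal's collision-avoidance argument [Mar, C] and its use in [AM], we average the action over random displacements of one body. The spherical average used in [AM] requires subharmonicity. We use a heavy-tailed law instead, which acts on $q$-concave functions like a displacement into an extra dimension (Lemma 7). This law has infinite variance and must be truncated. Sharp a priori bounds control the truncation error. Neither Marchal's theorem nor the splitting theorem of [AM] is used.

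## 2. A priori estimates

In this section, constants $C$ depend only on $N$, $d$ and the masses. The first lemma plays the role of Maderna's connecting paths [Mad].

**Lemma 4.** *For any configurations $x,y$ and any $\sigma>0$, there is a polygonal path from $x$ to $y$ of length at most $\|x-y\|+C\sigma$, made of three parts. The first is a segment $x+\lambda\xi$, $0\le\lambda\le M\sigma$, with $M,\|\xi\|\le C$ and*
$$|x_{ij}+\lambda\xi_{ij}|\ge|x_{ij}|+2\lambda\qquad(i<j,\ \lambda\ge0).\tag{1}$$
*The last is such a segment issuing from $y$, traversed backwards. On the middle part all mutual distances are at least $\sigma$.*

*Proof.* If $x$ has no collision, put $n_{ik}=x_{ik}/|x_{ik}|$ and $\xi_i=\sum_{k\ne i}n_{ik}$. The gradient of the convex function $|\cdot|$ is monotone, so $\langle n_{ik}-n_{jk},x_{ij}\rangle\ge0$ for $k\ne i,j$. Hence $\langle\xi_{ij},n_{ij}\rangle\ge2$, which gives (1). For general $x$, approximate by collision-free configurations and take a limit point of the bounded vectors $\xi$.

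The far ends $x',y'$ of the two segments have all mutual distances at least $2M\sigma$. Choose $w_1,\dots,w_N$ independently and uniformly in the ball of radius $M\sigma/2$ about $0$. Take $x'\to x'+w\to y'+w\to y'$ as the middle part.

On its first and third edges, mutual distances are at least $M\sigma$. On the second edge, the pair $(i,j)$ comes within distance $\sigma$ only if $w_{ij}$ is within $\sigma$ of a fixed line. This has probability at most $CM^{1-d}$. Since $d\ge2$, a large fixed $M\ge1$ leaves some $w$ that works for all pairs. ∎

From now on $\gamma$ is a centred entire minimizer. For a compact interval $I$, let $v_I$ be the mean of $\dot\gamma$ over $I$, and put
$$X(I)=\int_I\Big(\tfrac12\|\dot\gamma-v_I\|^2+U(\gamma)\Big)dt=A(\gamma|_I)-\tfrac12|I|\,\|v_I\|^2 .$$
The mean minimizes the quadratic deviation, so $X$ is nondecreasing under inclusion of intervals.

**Lemma 5.** *The energy $h$ is constant almost everywhere, and $h\ge0$. If $|I|=2S$ and $\sigma>0$, then*
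$$X(I)\le C\Big(\sigma\sqrt h+\frac{\sigma^2}{S}+S\,F(\sigma)\Big).\tag{2}$$
*In particular, $X(I)=o(|I|)$ as $|I|\to\infty$.*

*Proof.* On a compact interval, change time by $d\tilde t=(1+\varepsilon\psi)\,dt$, with $\psi$ bounded and of mean zero. The action becomes
$$\int\Big(\frac{\|\dot\gamma\|^2}{2(1+\varepsilon\psi)}+(1+\varepsilon\psi)U(\gamma)\Big)dt .$$
Its derivative at $\varepsilon=0$ vanishes for every such $\psi$. So the energy is constant almost everywhere.

We first prove (2) with $h_+=\max(h,0)$ in place of $h$. Translate time so that $I=[-S,S]$, and write $X(t)=X([-t,t])$. Given $S\le t<t'\le2S$, choose $\tau\in[t,t']$ with
$$u:=U(\gamma(\tau))+U(\gamma(-\tau))\le \frac{X(t')}{t'-t}.$$
Put $v=\|v_{[-\tau,\tau]}\|$. The energy relation gives $v^2\le2h_++X(t')/S$.

Join $\gamma(-\tau)$ to $\gamma(\tau)$ by the path of Lemma 4. Its length is at most $2\tau w$, where $w=v+C\sigma/(2\tau)$. Traverse the middle part with speed $w$ and the two end segments with speed $w+\sqrt u$. Spend any remaining time at rest on the middle part.

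By (1) and monotonicity, $U\le u$ on the end segments. On the middle part $U\le F(\sigma)$. Minimality gives
$$X(t)\le X(\tau)\le\tau(w^2-v^2)+C\sigma(w+\sqrt u)+2\tau F(\sigma).$$
Insert the bounds for $u$ and $v$ and use Young's inequality:
$$X(t)\le\tfrac14X(t')+C\Big(\sigma\sqrt{h_+}+SF(\sigma)+\frac{\sigma^2}{t'-t}\Big).$$
We iterate this along $t_k=(2-2^{-k})S$, as in the Giaquinta–Giusti iteration lemma. Since $X(2S)<\infty$ and $\sum4^{-k}2^k<\infty$, we obtain (2) with $h_+$.

Taking $\sigma=\sqrt S$ gives $X(I)=o(|I|)$. Finally $h\ge-X(I)/|I|$ for every $I$, so $h\ge0$. ∎

Define a speed, a time and a length at scale $R$ by
$$W(R)=\sqrt{h+F(R)},\qquad T(R)=\frac{R}{W(R)},\qquad \ell(R)=\int_1^RW(r)\,dr .$$
The function $T$ increases to infinity, and $\ell(R)\ge\frac12RW(R)$ for $R\ge2$.

Apply (2) with $\sigma=R$ and $S=2T(R)$. The energy relation and Cauchy–Schwarz then give
$$\int_{|t|\le2T(R)}\big(\|\dot\gamma\|^2+U(\gamma)\big)dt\le CRW(R),\qquad\int_{|t|\le2T(R)}\|\dot\gamma\|\,dt\le CR.\tag{3}$$

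Let $A_h$ denote the action for $U+h$.

**Lemma 6.** *The curve $\gamma$ is a free-time minimizer for $A_h$.*

*Proof.* Let $\eta$ join $\gamma(t_0)$ to $\gamma(t_1)$ in time $t_1-t_0+\Delta$. Follow $\eta$ by $\gamma|_{[t_1,t_1+S]}$, linearly reparametrized to have duration $S-\Delta$.

Let $K$ and $P$ be the kinetic and potential parts of $A(\gamma|_{[t_1,t_1+S]})$. By Lemma 5, $K-P=hS$ and $K=O(S)$. The reparametrized piece therefore has action
$$K\frac S{S-\Delta}+P\frac{S-\Delta}S=K+P+h\Delta+O(1/S).$$
By minimality on $[t_0,t_1+S]$, letting $S\to\infty$, we get $A(\gamma|_{[t_0,t_1]})\le A(\eta)+h\Delta$. ∎

## 3. Proof of Theorem 3

Lemma 5 gives $h\ge0$.

### Part (ii): zero energy

Let $h=0$, so $W=\sqrt F$. Put $D(t)=\max\{1,\max_{i<j}|\gamma_{ij}(t)|\}$. Then $W(D)^2\le U(\gamma)$ and $|\dot D|\le C\|\dot\gamma\|=C\sqrt{2U(\gamma)}$. Hence $|\frac d{dt}\ell(D)|\le CU(\gamma)$ almost everywhere.

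By (3), there is $t\in[0,T(R)]$ with $U(\gamma(t))\le CW(R)^2$. For this $t$ we have $W(D(t))\le CW(R)$. Using (3) again,
$$\ell(R)\le\ell(D(t))+R\,W(D(t))\le\ell(D(0))+CRW(R).$$
Since $U>0$, (3) also shows that $RW(R)$ is bounded below by a positive constant for large $R$. Thus $\ell(R)\to\infty$, and the term $\ell(D(0))$ can be absorbed.

We obtain $R\ell'(R)\ge\kappa\,\ell(R)$ for all $R\ge R_0$, for some $R_0\ge2$, with $\kappa>0$ depending only on $N$, $d$ and the masses. So $R^{-\kappa}\ell(R)$ is nondecreasing on $[R_0,\infty)$, and
$$\tfrac12\rho W(\rho)\le\ell(\rho)\le C(\rho/R)^\kappa RW(R)\qquad(R_0\le\rho\le R).\tag{4}$$
Taking $\rho=R_0$ proves (ii).

### Part (i): positive energy

Suppose $h>0$ and $F(r)=O((\log r)^{-\beta})$ with $\beta>4$. Constants may now depend on $\gamma$ and the $f_{ij}$. Put $\epsilon(t)=(\log t)^{1-\beta/2}$ for $t\ge2$.

**Step 1: a common asymptotic velocity at both ends.** By (2) with $\sigma=\sqrt S$, we have $X(I)\le C|I|(\log|I|)^{-\beta}$ whenever $|I|\ge2$. Hence
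$$\|v_J-v_I\|\le C(\log|I|)^{-\beta/2}\qquad\text{if }J\subset I,\ |J|\ge|I|/4 .$$
Summing over the successive concentric doublings of $I$ shows that their mean velocities converge to a limit $a$, and that
$$\|v_I-a\|\le C\epsilon(|I|)\qquad(|I|\ge2).\tag{5}$$
The limit does not depend on $I$. Indeed, large dilates of two given intervals, with lengths within a factor $2$ of each other, lie in a common interval at most four times as long as either.

Since $X(I)=o(|I|)$, the energy relation gives $\|a\|^2=2h>0$. Since $\sum m_ia_i=0$, some pairs have $a_{ij}\ne0$. Call these pairs *external*.

**Step 2: the competitor.** Because $d\ge2$, a generic skew-symmetric matrix $\Omega$ satisfies $\Omega a_{ij}\ne0$ for all external pairs. Put $b_i=\Omega a_i$. For external pairs, $b_{ij}$ is nonzero and orthogonal to $a_{ij}$. For the other pairs, $b_{ij}=0$.

Let $\delta$ be large and $S\ge\delta$. Let $\chi$ equal $1$ on $[-S,S]$, vanish outside $[-2S,2S]$, and be affine in between. We compare $\gamma$ with $\gamma+\delta\chi b$. The kinetic action changes by
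$$\delta\langle b,\,v_{[-2S,-S]}-v_{[S,2S]}\rangle+\delta^2\|b\|^2/S.\tag{6}$$
By (5), this tends to $0$ as $S\to\infty$ with $\delta$ fixed. Only the potentials of external pairs change.

**Step 3: one external pair.** Write $f=f_{ij}$ and
$$z(t)=\gamma_{ij}(t)=ta_{ij}+e(t),\qquad r=|z|,\qquad\tilde r=|z+\delta\chi b_{ij}|.$$
By (5), $|e(t)|\le C\epsilon(\delta)\max(|t|,\delta)$ for all $t$. We claim that, for large $\delta$ and all $t$,
$$\tilde r\ge2\rho,\qquad\tilde r\ge r-w,\qquad\text{where }\rho=c_0\delta,\quad w=C\delta\epsilon(\delta)\ge1.\tag{7}$$
Here $c_0>0$ and $C$ are independent of $\delta$, $S$ and the pair.

Orthogonality gives $|ta_{ij}+\delta\chi b_{ij}|\ge c\max(|t|,\delta)$, which proves the first bound. For $|t|\le\delta$, orthogonality also gives $\tilde r\ge|ta_{ij}|-|e|\ge r-2|e|$. For $|t|\ge\delta$ we have $r\ge\frac12|ta_{ij}|$, and
$$\tilde r\ge\langle z+\delta\chi b_{ij},z/r\rangle=r+\delta\chi\langle b_{ij},e\rangle/r\ge r-C\delta\epsilon(\delta).$$
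This proves (7).

Next we bound the time spent in a shell. By (5), there is $L_0$ with the following property. If $t,t'$ have the same sign, $|t|\ge L_0$ and $|t'|\ge|t|+L_0$, then
$$r(t')-r(t)\ge\langle z(t')-z(t),\,z(t)/r(t)\rangle\ge\tfrac12|a_{ij}|\,|t'-t|.$$
So for every $u$, the set $\{t:u<r(t)\le u+w\}$ has measure at most $Cw$.

Let $\nu=-df$ be the Stieltjes measure of $f$. Then $(f(\tilde r)-f(r))_+=\nu([\tilde r,r))$. By (7), every $u\in[\tilde r,r)$ satisfies $u\ge2\rho$ and $u<r\le u+w$. Fubini's theorem gives
$$\int(f(\tilde r)-f(r))_+\,dt\le Cw\,f(2\rho).$$
On the other hand, $r(t)\le\rho$ for $|t|\le c\delta$, with $c>0$ small. Hence
$$\int(f(r)-f(\tilde r))_+\,dt\ge c\delta\,\big(f(\rho)-f(2\rho)\big).$$

**Step 4: conclusion.** Let $F_e$ be the sum of the $f_{ij}$ over external pairs. Use minimality, and let $S\to\infty$ in (6). For all large $\rho$ we get
$$F_e(\rho)-F_e(2\rho)\le C\epsilon(\rho)F_e(2\rho).$$
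Thus $F_e(2^k)\le(1+Ck^{1-\beta/2})F_e(2^{k+1})$ for large $k$. The product of these factors converges because $\beta>4$. So $F_e(2^k)$ is bounded away from $0$, which is a contradiction. ∎

## 4. The averaging inequality

Fix $q\in(d-2,d)$ and put $s=d-q\in(0,2)$. Let $Y$ be a random vector in $\mathbb R^d$ with density proportional to $(1+|y|^2)^{-(d+s)/2}$. This density is bounded and even. For $\Lambda\ge1$,
$$\mathbb P(|Y|>\Lambda)\le C\Lambda^{-s},\qquad\mathbb E\big[|Y|^2;\,|Y|\le\Lambda\big]\le C\Lambda^{2-s}.\tag{8}$$

**Lemma 7.** *Let $g$ be $q$-concave on $[\sigma,\infty)$, and put $\bar g(r)=g(\max(r,\sigma))$. Then for $z\in\mathbb R^d$ and $\varphi>0$,*
$$\mathbb E\,\bar g(|z+\varphi Y|)\le\bar g\big(\sqrt{|z|^2+\varphi^2}\big).$$

*Proof.* We use the classical identity behind the Hardy–Littlewood–Sobolev extremals [L]:
$$\mathbb E|z+Y|^{-q}=(1+|z|^2)^{-q/2}.$$
To verify it, note that $\int_{S^d}|\zeta-\zeta'|^{-q}d\zeta'$ is finite and independent of $\zeta\in S^d$. In stereographic coordinates $z,y$,
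$$|\zeta-\zeta'|=\frac{2|z-y|}{\sqrt{(1+|z|^2)(1+|y|^2)}},\qquad d\zeta'=\frac{2^d\,dy}{(1+|y|^2)^{d}}.$$
This gives the identity up to a constant factor. The substitution $y\mapsto y/|y|^2$ shows that $\mathbb E|Y|^{-q}=1$, so the factor is $1$.

By scaling, $\mathbb E|z+\varphi Y|^{-q}=(|z|^2+\varphi^2)^{-q/2}$. The function $\bar g(r)=\Phi(\min(r^{-q},\sigma^{-q}))$ is concave in the variable $r^{-q}\in(0,\infty)$. Jensen's inequality finishes the proof. ∎

**Proposition 8.** *Let $\gamma$ be a centred entire minimizer and let $r_0\ge2$. Let the functions $g_{ij}$ be $q$-concave on $[r_0,\infty)$, the zero function being allowed. Put*
$$\omega(\sigma)=\sum_{i<j}\ \sup_{r\ge\sigma}|f_{ij}(r)-g_{ij}(r)|.$$
*There are constants $C,\delta_0$ such that, whenever $\delta\ge\delta_0$ and $r_0\le\sigma\le\theta\le\delta\le R$,*
$$T(\delta)\big(F(\delta)-F(2\delta)\big)\le C\left[RW(R)\Big(\Big(\frac\delta R\Big)^s+\frac{\sigma R}{\theta^2}\Big)+T(R)\,\omega(\sigma)+\ell\Big(\frac{\theta R}\delta\Big)\right].\tag{9}$$

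*Proof.* It suffices to bound the contribution of one pair to the left side. Relabel so that this pair is $(1,2)$. Write $T=T(R)$, $\omega=\omega(\sigma)$ and $\Lambda=R/\delta$. All constants below are independent of $\sigma,\theta,\delta,R$.

**Step 1: the competitor.** By Lemma 5, $\int_{|t|\le2T}U(\gamma)\,dt=o(T)$. So for $\delta_0$ large there is $\tau\in[T,2T]$ with $U(\gamma(\pm\tau))<\min_{i<j} f_{ij}(1)$. All mutual distances at the times $\pm\tau$ are then at least $1$.

Let $\varphi:[-\tau,\tau]\to[\theta,2\delta]$ equal $2\delta$ on $[-\tau/2,\tau/2]$, equal $\theta$ at $\pm\tau$, and be affine in between. Define
$$\eta_1=\gamma_1+\varphi Y,\qquad\eta_k=\gamma_k\quad(k\ne1).$$
Let $G$ be the event that $|Y|\le\Lambda$ and
$$|\gamma_{1k}(t)\pm\varphi(t)Y|\ge\sigma\quad\text{for both signs, all }k\ne1\text{ and all }|t|\le\tau .$$
This event is invariant under $Y\mapsto-Y$.

**Step 2: the exceptional event.** By (3), the curve $t\mapsto(\gamma(t),\Lambda\varphi(t))$ has length at most $CR$ on $[-\tau,\tau]$. So there are at most $CR/\sigma$ times $t_n$ such that every $t\in[-\tau,\tau]$ satisfies, for some $n$ and all $k$,
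$$|\gamma_{1k}(t)-\gamma_{1k}(t_n)|+\Lambda|\varphi(t)-\varphi(t_n)|\le\sigma .$$
If $|Y|\le\Lambda$ and $G$ fails, then $|\gamma_{1k}(t_n)\pm\varphi(t_n)Y|\le2\sigma$ for some $n$, $k$ and sign. Each of these events has probability at most $C(\sigma/\theta)^d\le C(\sigma/\theta)^2$. With (8), this gives
$$p:=\mathbb P(G^c)\le C\Big(\Big(\frac\delta R\Big)^s+\frac{\sigma R}{\theta^2}\Big).\tag{10}$$

**Step 3: the endpoints.** Put $\rho=\theta\Lambda\ge2$. On $G$, the configurations $\gamma(\tau)$ and $\eta(\tau)$ are at distance at most $C\rho$, and both have all mutual distances at least $1$.

Join them by the path of Lemma 4 with parameter $\rho$. This path is collision-free, so we can parametrize it with energy $h$. Its $A_h$-action then equals $\int\sqrt{2(h+U)}\,\|dx\|$. By (1), this is at most
$$C\int_0^{M\rho}W(1+2\lambda)\,d\lambda+C\rho W(\rho)\le C\ell(\rho).$$
The same holds at $-\tau$. Attach these two paths to $\eta$ and apply Lemma 6:
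$$A(\eta)-A(\gamma|_{[-\tau,\tau]})\ge-C\ell(\theta R/\delta)\qquad\text{on }G.\tag{11}$$
We now integrate the left side over $G$.

**Step 4: the kinetic term.** The term linear in $Y$ integrates to zero, by the symmetry of $G$. By (8), the rest is
$$\frac{m_1}2\,\mathbb E[|Y|^2;G]\int\dot\varphi^2dt\le C\Lambda^{2-s}\frac{\delta^2}T=CRW(R)\Big(\frac\delta R\Big)^s.\tag{12}$$

**Step 5: the potential term.** Fix $k\ne1$. Write $f=f_{1k}$, $z=\gamma_{1k}(t)$ and $\bar g(r)=g_{1k}(\max(r,\sigma))$. Then $f\le\bar g+\omega$ on $[\sigma,\infty)$. Since $f$ is nonincreasing, we also have $0\le\bar g\le f+\omega$ on $[0,\infty)$.

For almost every $t$, the value $f(|z|)$ is finite. For such $t$, Lemma 7 gives
$$\begin{aligned}\mathbb E\big[f(|z+\varphi Y|)-f(|z|);G\big]&\le\mathbb E\,\bar g(|z+\varphi Y|)-(1-p)\,\bar g(|z|)+2\omega\\&\le-\Gamma_k(t)+p\,f(|z|)+3\omega,\end{aligned}$$
where
$$\Gamma_k(t)=\bar g(|z|)-\bar g\big(\sqrt{|z|^2+\varphi^2}\big)\ge0 .$$
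Sum over $k$, integrate in time and use (3). The potential term contributes at most
$$-\int_{-\tau}^{\tau}\Gamma_2\,dt+Cp\,RW(R)+CT\omega.\tag{13}$$

**Step 6: the gain.** Apply (3) at scale $\delta$ and use Cauchy–Schwarz. For $|t|\le cT(\delta)$ and $c\le\frac12$, we get $|\gamma_{12}(t)-\gamma_{12}(0)|\le C\sqrt c\,\delta$.

Fix $c$ small and take $\delta_0\ge2|\gamma_{12}(0)|$. Then on this time interval $|\gamma_{12}(t)|\le\delta$ and $\varphi(t)=2\delta$. Since $\sigma\le\delta$,
$$\int_{-\tau}^\tau\Gamma_2\,dt\ge2cT(\delta)\big(g_{12}(\delta)-g_{12}(2\delta)\big)\ge2cT(\delta)\big(f_{12}(\delta)-f_{12}(2\delta)\big)-CT\omega .$$
Combining this with (10)–(13) proves (9). ∎

## 5. Proofs of Theorem 1 and Corollary 2

### Proof of Theorem 1

Suppose that $\gamma$ is a centred entire minimizer, of energy $h\ge0$. Put
$$\alpha^*=\limsup_{r\to\infty}\frac{-\log F(r)}{\log r}\in[0,\infty].$$

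**Case 1: $h=0$ and $\alpha^*>0$.** By Theorem 3(ii), $\alpha^*<2$.

We first choose the functions $g_{ij}$.

* If $\alpha_{ij}>\alpha^*$, then $f_{ij}=o(F)$. Set $g_{ij}=0$.
* Otherwise $\alpha_{ij}\le\alpha^*<2$, so (b) or (c) holds. This gives $g_{ij}$ asymptotic to $f_{ij}$ and $q_{ij}$-concave near infinity, with $q_{ij}<d-1+\alpha^*/2$.

Choose $\alpha\in(0,\alpha^*)$ and $q\in(d-2,\,d-1+\alpha/2)$ with $q\ge q_{ij}$ for all pairs of the second kind. Then Proposition 8 applies, and
$$s>1-\alpha/2,\qquad\omega(r)=o(F(r)).$$

We select good scales by a Pólya peak argument. Fix $L\ge2$, and let $r_1$ be arbitrarily large. Since $\liminf_{r\to\infty} r^\alpha F(r)=0$, there is $r_2>r_1$ with $(Lr_2)^\alpha F(r_2)<r_1^\alpha F(r_1)$. As $F$ is nonincreasing, the maximum of $r^\alpha F(r)$ on $[r_1,Lr_2]$ is attained at some $\delta\in[r_1,r_2]$. So there are arbitrarily large $\delta$ with
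$$F(\lambda\delta)\le\lambda^{-\alpha}F(\delta)\qquad(1\le\lambda\le L).\tag{14}$$

Fix $0<\varepsilon<1/L$. For large $\delta$ satisfying (14), apply (9) with
$$R=L\delta,\qquad\theta=\varepsilon\delta,\qquad\sigma=\varepsilon^3\delta .$$
Divide by $T(\delta)F(\delta)=\delta W(\delta)$. Using (14), and (4) for the last term, we get
$$1-2^{-\alpha}\le C\left[L^{1-\alpha/2}\big(L^{-s}+\varepsilon L\big)+\frac{L\,\omega(\varepsilon^3\delta)}{W(\delta)W(L\delta)}+(\varepsilon L)^\kappa\right],$$
with $C$ independent of $L$, $\varepsilon$ and $\delta$.

For fixed $L$ and $\varepsilon$, (4) shows that $W(\varepsilon^3\delta)$, $W(\delta)$ and $W(L\delta)$ are comparable. So the middle term tends to $0$ as $\delta\to\infty$. Letting $\varepsilon\to0$ afterwards gives
$$1-2^{-\alpha}\le CL^{1-\alpha/2-s}.$$
The exponent is negative, so this fails for large $L$.

**Case 2: $h>0$, or $h=0$ and $\alpha^*=0$.** In both situations, $r^{-o(1)}\le W(r)\le C$ for large $r$. Moreover, $F$ is not $O(r^{-\varepsilon})$ for any $\varepsilon>0$. For $h>0$ this follows from Theorem 3(i).

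Consequently, for each $\varepsilon>0$ there are arbitrarily large $\delta$ with
$$F(\delta)-F(2\delta)\ge\delta^{-\varepsilon}.\tag{15}$$
Otherwise, summing over dyadic scales would give $F(r)=O(r^{-\varepsilon})$.

Set $g_{ij}=f_{ij}$ if $\alpha_{ij}=0$, and $g_{ij}=0$ otherwise. Pairs with $\alpha_{ij}=0$ satisfy (b), so we may take a common $q\in(d-2,d-1)$. Then $s>1$, and $\omega(r)=O(r^{-\mu})$ for some $\mu\in(0,1)$.

Put $b=\mu/20$. For large $\delta$ satisfying (15), apply (9) with
$$R=\delta^{1+b},\qquad\theta=\delta^{1-2b},\qquad\sigma=\delta^{1/2}.$$
This gives
$$\delta^{1-\varepsilon}\le C\Big[\delta^{1-b(s-1)}+\delta^{1/2+6b}+\delta^{1+b-\mu/2+o(1)}+\delta^{1-b}\Big].$$
Apart from the $o(1)$, the four exponents on the right are less than $1$ and independent of $\varepsilon$. For small $\varepsilon$ and large $\delta$ this is a contradiction. ∎

### Proof of Corollary 2

Type 1 satisfies (b), with any positive $q\in[p-1,d-1)$. Type 4 satisfies (a).

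For type 2, let $p$ be the limit of $-rf''/f'$. Then $\log|f'(r)|/\log r\to-p$. Integrability of $f'$ at infinity forces $p\ge1$, and the decay exponent is $\alpha=p-1$. If $\alpha\ge2$, then (a) holds. If $\alpha<2$, then since $d\ge2$ we can choose $q$ with
$$\alpha<q<d-1+\alpha/2 .$$
The function $r^{q+1}|f'(r)|$ is eventually increasing, so (b) holds.

For type 3, let the index be $-\alpha<0$, so that the decay exponent is $\alpha$. The smooth variation theorem [BGT, Theorem 1.8.2] gives a smooth $g$ with $f/g\to1$, $rg'/g\to-\alpha$ and $r^2g''/g\to\alpha(\alpha+1)$. Hence $-rg''/g'\to\alpha+1$. The argument for type 2, applied to $g$, gives (a) or (c). ∎

## References

[AM] R. Assouline, M. Mazzucchelli, *Absence of free-time minimizers for N-body problems and a splitting theorem*, arXiv:2610.00959.

[BGT] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

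[BPT] D. Berti, D. Polimeni, S. Terracini, *Expansive solutions and the boundary at infinity for the homogeneous N-body problem*, arXiv:2604.14948.

[C] A. Chenciner, *Action minimizing solutions of the Newtonian n-body problem: from homology to symmetry*, Proc. ICM 2002, arXiv:math/0304449.

[DM] A. da Luz, E. Maderna, *On the free time minimizers of the Newtonian N-body problem*, Math. Proc. Cambridge Philos. Soc. 156 (2014), arXiv:1301.7034.

[H] G. H. Hardy, *Orders of Infinity*, Cambridge University Press, 1910.

[L] E. H. Lieb, *Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities*, Ann. of Math. 118 (1983), 349–374.

[Mad] E. Maderna, *On weak KAM theory for N-body problems*, Ergodic Theory Dynam. Systems 32 (2012), 1019–1041.

[Mar] C. Marchal, *How the method of minimization of action avoids singularities*, Celestial Mech. Dynam. Astronom. 83 (2002), 325–353.

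[MV] E. Maderna, A. Venturelli, *Viscosity solutions and hyperbolic motions: a new PDE method for the N-body problem*, Ann. of Math. 192 (2020), 499–550.

[W] Y. Wu, *Rigidity and existence of profiled expansive solutions of the N-body problem with homogeneous potentials*, arXiv:2611.11945.
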